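# The exact sequences of controlled L-theory by rescaling, with an elementary proof of Novikov's theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Ranicki and Yamasaki [RY] defined ε-controlled quadratic L-groups for any control map and any ring with involution. Their main result is that the sequence of a pair and the Mayer–Vietoris sequence are exact, up to a loss of control by a factor depending only on the dimension (their Theorems 5.2 and 7.3). As an application they reprove Novikov's theorem on the topological invariance of rational Pontrjagin classes (their Theorems 10.1 and 10.2). We give simpler proofs of both results. The two proofs are independent.

**Previous work.** The only proof of the controlled sequences that I know is that of [RY], which is also the source quoted in [GTY]. It follows radii through every construction of algebraic surgery. It also uses controlled domination theorems from [RYK], and the splitting lemma of [PY] together with its version for pairs. Exact sequences for bounded categories are classical [CP], and categorical sequences have replaced the quantitative ones in applications [RTY]. Those statements contain no uniform constants.

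Novikov's theorem [N2] has many proofs, including [G], [R3], [RY] and [RW]. The shortest I know is Gromov's [G]. It uses flat bundles over products of surfaces and the index theorem for twisted signatures.

**What is new.**

1. We obtain the controlled sequences (Theorem A) from uncontrolled algebra. If no uniform constant existed, we could rescale a sequence of counterexamples to radius 1 and view it as a single complex in an additive category. In that category exactness is formal. One truncation lemma handles the dimension and connectivity conditions, and only one radius is ever estimated. No lemma of [RY] or [PY] and no localization theorem is assumed.
2. We remove the index theorem from Gromov's proof (Theorem B). It is replaced by a cell-by-cell bordism argument and a count modulo 3 on a pair of pants. The proof applies directly to PL manifolds.

Forming a product of a sequence of examples is a known device in quantitative operator K-theory [OY]. Proposition 2 is in substance [R2, Proposition 3.9]; we prove it because we need information about degrees. The staircase subcomplexes in §4 are those of [RYK] and [RY].

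## 2. The controlled sequences

We use the definitions of [RY] and [RYK]. Fix a ring with involution $R$ and a continuous map $p:M\to X$ to a metric space. Write $Y^r$ for the closed $r$-neighbourhood of $Y\subset X$.

A geometric module is a finitely generated free $R$-module whose basis elements sit at points of $M$. A morphism is a linear combination of paths between basis elements. A projective module is a geometric module with an idempotent.

Radii of paths and of homotopies of paths are measured in $X$, and radius $r$ implies diameter at most $2r$. Radii are subadditive under composition and do not increase under sums, direct sums or duals. Each controlled notion ("ε chain complex", "ε Poincaré", and so on) is the usual finite list of morphisms and equations. The equations are replaced by homotopies of paths, and all radii are bounded by fixed multiples of ε. An equation holds *over* $S\subset X$ if it holds on the basis elements over $S$.

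Let $\delta\ge\epsilon>0$. In each of the following groups, the *cycles* are $n$-dimensional ε quadratic complexes in degrees $[0,n]$. The equivalence relation is generated by δ cobordisms in degrees $[0,n+1]$.

- $L_n^{\delta,\epsilon}(X)$: cycles and cobordisms are free and Poincaré.
- $L_n^{\delta,\epsilon}(X,Y)$: they are free, and the cones of their duality maps are contractible over $X-Y$. These cones must also be *connected*, meaning that the differential into degree 0 is split onto.
- $L_n^{\mathcal F,\delta,\epsilon}(Y)$: they are projective and Poincaré on $Y$, with zero controlled reduced projective class on each $Z\in\mathcal F$.

The vanishing of the class of an ε complex $C$ means that a chain of ε equivalences, each after adding free complexes, joins $C$ to $0$. Summing the chain gives $C\oplus S\oplus J_0\simeq S\oplus F_0$ with $J_0,F_0$ free. Adding the complementary modules of $S$ gives a $3\epsilon$ equivalence

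$$C\oplus J\simeq F,\qquad J,F\text{ free } \epsilon \text{ complexes on } Z \text{ in the same degree range.}\tag{1}$$

Let $Y\subset X$. Let $X=A\cup B$ with $A,B$ closed, and put $N=A\cap B$. The sequences are

$$L_n^{\{X\}}(Y)\xrightarrow{i}L_n(X)\xrightarrow{j}L_n(X,Y)\xrightarrow{\partial}L_{n-1}^{\{X\}}(Y)\xrightarrow{i}L_{n-1}(X),\tag{P}$$

$$L_n^{\{A,B\}}(N)\xrightarrow{i}L_n(A)\oplus L_n(B)\xrightarrow{j}L_n(X)\xrightarrow{\partial}L_{n-1}^{\{A,B\}}(N)\xrightarrow{i}L_{n-1}(A)\oplus L_{n-1}(B).\tag{MV}$$

To *thicken by $r$* is to replace $Y,N,A,B$ by $Y^r,N^r,A\cup N^r,B\cup N^r$. *Relaxation* means increasing $\delta$, $\epsilon$ or the subsets. For a term $G$ of either sequence, let $G[r]$ be the group with $\delta=\epsilon=r$, thickened by $r$.

The maps $j$ are induced by inclusions. The other maps are given by the following recipes on cycles, where $\gamma$ is a sufficiently large constant depending only on $n$.

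- The map $\iota_Z$ adds the hyperbolic complex on $J\oplus J^{n-*}$ and uses (1) to transport the structure to $F\oplus J^{n-*}$. In (P), $i=\iota_X$. In (MV), $i=(\iota_A,-\iota_B)$.
- In (P), $\partial$ takes the algebraic boundary (see §3). It then transports this along a $\gamma\epsilon$ equivalence to a $\gamma\epsilon$ projective complex on $Y^{\gamma\epsilon}$ in degrees $[0,n-1]$.
- In (MV), $\partial$ first divides out a subcomplex spanned by basis elements over $B\cup N^{\gamma\epsilon}$, including all those over $B$. It then proceeds as in (P), with $N$ in place of $Y$.

**Theorem A.** *Let $n\ge0$, with $n\ge1$ wherever $\partial$ occurs. There are constants $\alpha,\kappa,\lambda$, depending only on $n$, such that the following hold for all $p$, $R$ and subsets as above.*

*(a) The recipes define homomorphisms that commute with relaxation. The map $i$ multiplies $\delta,\epsilon$ by $\alpha$. The map $\partial$ multiplies them by $\kappa$ and thickens by $\kappa\delta$.*

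*(b) Consecutive maps have composite zero. For $ji$ in (P), the target is taken relative to $Y^{\alpha\epsilon}$.*

*(c) Let $G'\xrightarrow{\mu}G\xrightarrow{\nu}G''$ be consecutive maps. If $\nu(x)$ relaxes to zero in $G''[\delta]$, then $x$ relaxes to $\mu(y)$ for some $y\in G'[\lambda\delta]$.*

*(d) In (MV), suppose that $\partial x$ relaxes to zero in $L_{n-1}^{\{A\cup W,B\cup W\},\delta,\delta}(W)$. Then $x$ relaxes into the image of $L_n^{\lambda\delta,\lambda\delta}(A\cup W)\oplus L_n^{\lambda\delta,\lambda\delta}(B\cup W)$, with no further thickening.*

This covers all six clauses of Theorems 5.2 and 7.3 of [RY]. Their odd-numbered clauses are (b), and 7.3(4) is (d). The others follow from (c) and relaxation, starting from the subsets over which $\nu(x)$ vanishes. For 7.3(6), start from the sets there called $A\cup N'$ and $B\cup N'$; the control printed on the target of $\partial$ must be read as $\kappa\delta$ for that map to be defined.

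The constants we produce are not explicit. The proof of (b)–(d) allows every sufficiently large $\kappa$. It also allows every $\alpha\ge100$ for which $\iota_Z$ is well defined, including the value $20000$ used in [RY].

## 3. Algebra without control

Let $\mathcal A$ be an additive category with involution. Let $\mathcal K$ be the homotopy category of bounded complexes over its idempotent completion. A *class* is a full triangulated subcategory of $\mathcal K$ closed under equivalence and duality. Quadratic complexes $c,e,t,u$ have underlying complexes $C,E,T,U$.

We use only the basic constructions of algebraic surgery, from [R1, §§3–4] and [R2, §1].

**(S1) Transport and gluing.** Quadratic complexes and pairs can be transported along chain equivalences. Pairs can be glued along a common boundary summand. The duality cone of the union lies in any class containing the duality cones of the pieces and of that summand. If the Poincaré pairs $a,w,-b$ have the same boundary, then $a\cup b$ is cobordant to $(a\cup -w)\oplus(w\cup b)$, through the union of all three along that boundary.

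**(S2) Boundary.** An $n$-dimensional quadratic complex $c$ has a duality map $\varphi:C^{n-*}\to C$ and an $(n-1)$-dimensional Poincaré boundary $\partial c$, with $\partial C=\Sigma^{-1}\operatorname{cone}\varphi$. There is a Poincaré pair $\partial C\to C^{n-*}$, and collapsing its boundary recovers $c$. Up to equivalence, every Poincaré pair arises in this way.

**(S3) Surgery.** A quadratic pair $f:C\to D$ with boundary $c$ has an *effect* $c'$, with
$$C'=\Sigma^{-1}\operatorname{cone}\bigl(D^{n+1-*}\to\operatorname{cone}f\bigr).$$
The arrow is the duality map of the pair. One has $\partial c'\simeq\partial c$. If $c$ is Poincaré, then $c'$ is cobordant to $c$ in any class containing $C$ and $D$.

One example will be used twice. Suppose that $q:U\to C$ carries the structure of $u$ to that of $c$. Then $(q\ \,1):U\oplus C\to C$ is a pair with boundary $u\oplus-c$. Since $\operatorname{cone}(q\ \,1)\simeq\Sigma U$, its effect has underlying complex

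$$\operatorname{cone}(\varphi q^*:C^{n-*}\to U).\tag{2}$$

For classes $\mathcal C\subset\mathcal D$, define $L_n(\mathcal D,\mathcal C)$ as follows. Its cycles are the $n$-dimensional quadratic complexes in $\mathcal D$ with $\partial C\in\mathcal C$. Its cobordisms are pairs in $\mathcal D$ whose effect lies in $\mathcal C$. Cobordism is transitive by (S1). Put $L_n(\mathcal D)=L_n(\mathcal D,0)$. By (S2), a Poincaré complex bounds in $\mathcal D$ exactly when it is equivalent to $\partial t$ for some $t$ in $\mathcal D$.

These definitions put no restriction on degrees. Write $C\ge a$ or $C\le b$ if $C$ is equivalent to a complex in those degrees. If both hold, splitting off contractible summands at the two ends leaves a complex in degrees $[a,b]$. A complex in nonnegative degrees is connected exactly when it is $\ge1$.

Call an $n$-dimensional cycle *short* if $0\le C\le n$ and $\partial C\ge0$. Call a cobordism between short cycles *short* if $0\le D\le n+1$ and its effect satisfies $0\le C'\le n$. Call $\mathcal D$ *truncatable* if, for each $m$, every object is equivalent to a complex $T$ whose quotient complex $T_{>m}$ lies in $\mathcal D$.

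**Lemma 1.** *Let $\mathcal D$ be truncatable. Let $t$ be a quadratic complex in $\mathcal D$ of dimension $m\ge0$, with $\partial T\ge0$. Then one surgery in $\mathcal D$ makes $t$ short.*

*Proof.* Put $D=T_{>m}$. A quadratic structure only pairs degrees whose sum is at most $m$, so its image in $D$ is zero. Thus $T\to D$ is a quadratic pair. Its effect $T'$ is the cone of a map $D^{m-*}\to T_{\le m}$, so $T'\le m$. Also $T'$ is the cone of $\partial T'\to T'^{\,m-*}$. Both of these complexes are $\ge0$, since $\partial T'\simeq\partial T$. Hence $T'\ge0$. ∎

**Proposition 2.** *For classes $\mathcal C\subset\mathcal D$, the sequence*
$$L_n(\mathcal C)\to L_n(\mathcal D)\to L_n(\mathcal D,\mathcal C)\xrightarrow{\partial}L_{n-1}(\mathcal C)\to L_{n-1}(\mathcal D)$$
*is exact. If both classes are truncatable and $n\ge1$, then also:*

*(i) a short cycle in $\ker\partial$ has a short cobordism to a short Poincaré complex;*

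*(ii) every element of $\operatorname{im}\partial$ is the boundary of a short cycle.*

*Proof.* Suppose that $c$ bounds a pair with effect $c'$ in $\mathcal C$. Then $\partial c\simeq\partial c'$ bounds in $\mathcal C$, so $\partial$ is well defined. The three composites vanish, respectively, because of the pair $C\to0$, because Poincaré complexes have contractible boundary, and by (S2).

If $c$ is Poincaré and bounds a pair with effect $c'$ in $\mathcal C$, then $[c]=[c']$ in $L_n(\mathcal D)$ by (S3). This is exactness at $L_n(\mathcal D)$.

Suppose that $\partial[c]=0$. Then $\partial c\simeq\partial t$ with $t$ in $\mathcal C$. Glue the pairs (S2) of $c$ and $-t$ to obtain a Poincaré complex $u$ with
$$U=C^{n-*}\cup_{\partial C}T^{n-*}.$$
Collapsing $T^{n-*}$ gives a map $q:U\to C$ that carries $u$ to $c$ and has fibre $T^{n-*}$. The effect (2) is therefore equivalent to $T$, so $[u]=[c]$. If $c$ is short, Lemma 1 lets us take $t$ short. Then $u$ and this cobordism are short, which proves (i).

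Finally, if a Poincaré complex $e$ in $\mathcal C$ bounds in $\mathcal D$, then $e\simeq\partial t$ with $t$ in $\mathcal D$, and $t$ is a relative cycle. For (ii), apply Lemma 1 first to $e$ and then to $t$. ∎

**Proposition 3.** *Let $\mathcal P,\mathcal Q\subset\mathcal X$ be classes. Suppose that every $C\in\mathcal X$ has a map $q:C\to\bar C$ with $\bar C\in\mathcal P$ and $\operatorname{cone}q\in\mathcal Q$. Write $\bar c$ for the image of a quadratic complex $c$ under $q$. There is a long exact sequence*
$$\cdots\to L_n(\mathcal P\cap\mathcal Q)\to L_n(\mathcal P)\oplus L_n(\mathcal Q)\to L_n(\mathcal X)\xrightarrow{[c]\mapsto[\partial\bar c]}L_{n-1}(\mathcal P\cap\mathcal Q)\to\cdots.$$
*Moreover, every Poincaré complex $c$ in $\mathcal X$ is cobordant to a union $a\cup b$, along $\partial\bar c$, of Poincaré pairs in $\mathcal P$ and $\mathcal Q$.*

*Proof.* Maps with cone in $\mathcal Q$ are closed under composition and duality. We claim that
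$$L_n(\mathcal P,\mathcal P\cap\mathcal Q)\to L_n(\mathcal X,\mathcal Q)$$
is bijective.

Let $c$ be a cycle on the right. The duality map of $\bar c$ is $q\varphi q^*$, so $\bar c$ is a cycle on the left. It is cobordant to $c$ by (2). This proves surjectivity.

Now suppose that a cycle on the left has a null-cobordism $f:C\to D$ on the right. Push it forward along $q:D\to\bar D$. The new pair lies in $\mathcal P$, and its duality map is the composite
$$\bar D^{n+1-*}\to D^{n+1-*}\to\operatorname{cone}f\to\operatorname{cone}(qf).$$
Each of these maps has cone in $\mathcal Q$, so the new effect lies in $\mathcal P\cap\mathcal Q$. This proves injectivity.

The usual Barratt–Whitehead diagram chase, applied to the two sequences given by Proposition 2, now yields the long exact sequence.

For the last assertion, let $a$ be the pair (S2) of $\bar c$. Since $[\bar c]=[c]$ in $L_n(\mathcal X,\mathcal Q)$, the complex $-\partial\bar c$ bounds a Poincaré pair $b_0$ in $\mathcal Q$. Collapsing $b_0$ shows that $[a\cup b_0]=[c]$ in $L_n(\mathcal X,\mathcal Q)$. By Proposition 2, the difference $[c]-[a\cup b_0]\in L_n(\mathcal X)$ is represented by a Poincaré complex in $\mathcal Q$. Add this complex to $b_0$ to obtain $b$. ∎

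## 4. The category of sequences

Take any sequence of control maps, rings and subsets as in §2, indexed by $l\in\mathbb N$. We usually omit the index.

An object of $\mathcal A$ is a sequence of geometric modules. A morphism is a sequence of geometric morphisms of uniformly bounded radius, modulo homotopies of uniformly bounded radius. This is an additive category with involution. By construction:

> A finite list of morphisms and equations in $\mathcal A$ is represented by a sequence of geometric morphisms and homotopies with one common bound on their radii, and conversely.

For $Z=X,Y,N,A,B$, let $Z(r)$ be $Z$ thickened by $r$. Then

$$\text{a connected set of diameter}\le s\text{ that meets }Z(r)\text{ lies in }Z(r+s).\tag{3}$$

For $A$ and $B$, this holds because a connected set that meets both of them meets $N$.

Let $\mathcal A_Z$ be the full subcategory of objects based over $Z(r)$ for some $r$. By (3), any finite list of morphisms and equations in $\mathcal A_Z$ is represented entirely over some $Z(r')$. Let $\mathrm{Fr}(Z)$ be the class of complexes equivalent to bounded complexes over $\mathcal A_Z$. Define $\mathrm{Pr}(Z)$ in the same way from the idempotent completion of $\mathcal A_Z$.

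**Lemma 4.**

*(i) A bounded complex $C$ over $\mathcal A$ lies in $\mathrm{Pr}(Y)$ if and only if, for some $r$, it is $r$ contractible over $X-Y^r$.*

*(ii) $\mathrm{Fr}(A)\cap\mathrm{Fr}(B)\subset\mathrm{Pr}(N)$.*

*(iii) The classes $\mathrm{Fr}(A),\mathrm{Fr}(B)\subset\mathrm{Fr}(X)$ satisfy the hypothesis of Proposition 3.*

*Proof.* Let $C$ be a complex over $\mathcal A$ with top degree $m$, and let $s$ bound the diameters of the paths in its differential. By (3), the basis elements of $C_k$ over $Z(r+(m-k)s)$ span a subcomplex, which we call a *staircase*. For $Z=B$ the quotient is based over $A$. This proves (iii).

If $C\in\mathrm{Pr}(Y)$, its identity is homotopic to a map that factors through a complex near $Y$. That map vanishes outside some $Y^r$, so the homotopy is a contraction there.

Conversely, let $\Gamma$ be a contraction over $X-Y^r$. The chain map $1-d\Gamma-\Gamma d$ vanishes outside $Y^r$, so it factors through a sufficiently large staircase for $Y$. Hence $C$ is a retract in $\mathcal K$ of an object of $\mathrm{Fr}(Y)$. The bounded homotopy category of an idempotent complete additive category is idempotent complete [BS, Theorem 2.8]. Therefore $C\in\mathrm{Pr}(Y)$, which proves (i).

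For (ii), an equivalence from a complex over $\mathcal A_A$ to one over $\mathcal A_B$ vanishes outside some $N^r$, because every path from $A$ to $B$ meets $N$. So the first complex is contractible outside some $N^r$, and (i) applies. ∎

Associate the class $\mathrm{Fr}(Z)$ to the term $L_n(Z)$, and the class
$$\mathrm{Pr}(Z)\cap\bigcap_{Z'\in\mathcal F}\mathrm{Fr}(Z')$$
to the term $L_n^{\mathcal F}(Z)$. Call these terms *absolute*. Their classes are truncatable: by adding complexes $Q\xrightarrow{1}Q$ from the top degree downwards, we can make all modules above a given degree free.

For any term $G$, put
$$G_\infty=\operatorname*{colim}_{r\to\infty}\ \prod_l G_l[r].$$

**Lemma 5.**

*(i) For an absolute term with class $\mathcal D$, there is a natural isomorphism $G_\infty\cong L_n(\mathcal D)$. Two uniformly controlled sequences of cycles with the same image are joined by a single uniformly controlled sequence of cobordisms.*

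*(ii) For the relative term there is a natural map $G_\infty\to L_n(\mathrm{Fr}(X),\mathrm{Pr}(Y)\cap\mathrm{Fr}(X))$. If $n\ge1$, every short cycle is equivalent to a uniformly controlled sequence of cycles, and short cobordisms give equalities in $G_\infty$.*

*Proof.* By (1) and Lemma 4(i), a sequence of $r$ cycles is a short cycle for the stated algebraic group, and a sequence of $r$ cobordisms is a cobordism.

Suppose that $c_l$ and $c_l'$ are joined by chains of $r$ cobordisms. The lengths of the chains may be unbounded in $l$. However, the direct sum of each chain is a single $r$ null-cobordism of $c_l\oplus-c_l'\oplus s_l\oplus-s_l$, where $s_l$ is the sum of the intermediate cycles. So $[c]=[c']$, and both maps are well defined.

For the converse direction we must recover freeness. Take a projective complex near $Z$, in degrees $[0,m]$, that lies in $\mathrm{Fr}(Z)$. Add complexes $Q\xrightarrow{1}Q$ to make its modules below degree $m$ free. The Euler characteristic in $K_0$ shows that the top module is then stably free. Adding a free module in degree $m$ makes the complex free, so its controlled projective classes vanish with a uniform bound. If $m\ge1$, we can add this module in both degrees $m$ and $m-1$, preserving the homotopy type. For a cycle with $m=0$, we can add a hyperbolic form, preserving the cobordism class.

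Consequently short cycles and short cobordisms have uniformly controlled representatives of the required kind. In the relative case, Lemma 4(i) gives the contractions and shortness gives connectedness. This proves (ii).

In the absolute case every element has a short representative by Lemma 1, which gives surjectivity. If $[c]=[c']$, then $c\oplus-c'\simeq\partial t$, and Lemma 1 lets us take $t$ short. The pair (S2) of $t$ is then a short cobordism from $c$ to $c'$. ∎

## 5. Proof of Theorem A

We repeatedly use the following observation.

**Uniformity.** Suppose that a property of a configuration and a number $r$ persists when $r$ increases. If every sequence of configurations has the property for some common $r$, then one $r$ works for all configurations. Indeed, otherwise we could choose for each $l$ a configuration that fails at $r=l$.

All our definitions are unchanged when the metric and the radii are rescaled together. A universal bound $r$ at control 1 therefore gives the bound $r\epsilon$ at control $\epsilon$.

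**Proof of (a).** Rescale so that $\epsilon=1$, and take a sequence of cycles $c$. In (P), we have $\partial C\in\mathrm{Pr}(Y)\cap\mathrm{Fr}(X)$ and $\partial C\ge0$. By duality, $\partial C\le n-1$.

In (MV), use the staircase $C'$ chosen in [RY], with $C'_k$ based over $B(4(n+2-k))$, and put $\bar C=C/C'$. Then $\partial\bar C\in\mathrm{Fr}(A)\cap\mathrm{Fr}(B)\subset\mathrm{Pr}(N)$. Since $c$ is Poincaré, the map $(d\ \,\varphi):C_1\oplus C^n\to C_0$ is split onto. By (3), it takes $C'_1\oplus C'^{\,n}$ into $C'_0$. So $\bar C_1\oplus\bar C^n\to\bar C_0$ is split onto, and $0\le\partial\bar C\le n-1$.

Thus both recipes for $\partial$ can be carried out for the whole sequence, and uniformity gives $\gamma$. In the same way, the outputs of all three recipes are $r\epsilon$ cycles for a universal $r$. For $\iota_Z$ we take $Z$ itself as the ambient space, so no thickening occurs.

Now rescale so that $\delta=1$. Take sequences of equivalent cycles, with any permitted choices in the recipes. The recipes represent the homomorphisms of Propositions 2 and 3, so the outputs have equal algebraic classes. By Lemma 5(i) and uniformity, the outputs are cobordant with control and thickening $r\delta$ for a universal $r$. Take $\alpha,\kappa\ge r$. Permitted choices remain permitted under direct sums and relaxation, so (a) follows.

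**Proof of (b).** Consider a composite that involves $\partial$. Apply its two recipes to an $\epsilon$ cycle, using the universal bounds just obtained. For any sequence, the output has algebraic class zero, by Propositions 2 and 3. By Lemma 5(i) and uniformity, it bounds with control and thickening $r\epsilon$, where $r$ does not depend on $\kappa$. Take $\kappa\ge r$.

In (MV), $ji=0$ because $\iota_Ac$ and $\iota_Bc$ are both permitted outputs of the recipe for $\iota_Xc$.

We treat $ji$ in (P) directly, so that $\alpha$ need not be enlarged. Write (1) as $(f\ \,g):C\oplus J\to F$, with inverse $(f',g')$. There are $3\epsilon$ homotopies $h,k$ with
$$1-g'g=dh+hd,\qquad 1-gg'-ff'=dk+kd.$$
The projection $F\oplus J^{n-*}\to J^{n-*}$ kills the quadratic structure of $\iota_Xc$, so it is a quadratic pair. Up to signs, its duality cone is $\Sigma\operatorname{cone}(g)\oplus\operatorname{cone}(1)$, which is connected. On $\operatorname{cone}(g)$, with differential $\begin{pmatrix}d&g\\0&-d\end{pmatrix}$, the matrix
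$$\begin{pmatrix}k&0\\ g'&-h\end{pmatrix}\begin{pmatrix}1&gh-kg\\0&1\end{pmatrix}$$
is a contraction up to words of length at most four that contain $ff'$. These words factor through $C$, so they vanish outside $Y^{12\epsilon}$. All the radii in this calculation are less than $100\epsilon$. So for $\alpha\ge100$ the pair is the required null-cobordism.

**Proof of (c).** For every sequence of data, $\ker\nu\subset\operatorname{im}\mu$ in $G_\infty$. For (MV), this is Proposition 3 together with Lemmas 4 and 5(i). For (P), it is Proposition 2, including its parts (i) and (ii), together with Lemma 5.

Rescale so that $\delta=1$, and take any sequence of elements $x_l$ satisfying the hypothesis. It defines an element of $\ker\nu\subset G_\infty$. Hence there are one number $r$ and elements $y_l\in G'_l[r]$ such that $x_l$ relaxes to $\mu(y_l)$ for all $l$. Uniformity gives $\lambda$.

**Proof of (d).** Let the $\epsilon$ cycle $c$ represent $x$, and let $e$ be the output of the recipe for $\partial$. Apply uniformity to the last assertion of Proposition 3. It shows that $c$ is cobordant to a union $a\cup b$ along $e$, where $a$ and $b$ have free targets and lie over $A(r\epsilon)$ and $B(r\epsilon)$. Here $r$ is universal, all radii are at most $r\epsilon$, and all degrees lie in $[-r,r]$. Take $\kappa\ge r$. Then $a$ lies on $A\cup W$ and $b$ lies on $B\cup W$.

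Now rescale so that $\delta=1$ and take a sequence of such configurations. Form the category of §4 separately for each of the ambient spaces $W$, $A\cup W$, $B\cup W$ and $X$. Inclusions give duality-preserving functors between these categories.

The sum of a chain of cobordisms from $e$ to $0$ has boundary $e\oplus s\oplus-s$. Glue on the product cobordism of $s$. This gives a Poincaré pair $w$ on $W$ with boundary $e$. By (1), its complexes are equivalent to free ones on $A\cup W$ and on $B\cup W$. By (S1),
$$[c]=[a\cup-w]+[w\cup b]\quad\text{in }L_n(\mathrm{Fr}(X)).$$
Apply Lemma 5(i) in $A\cup W$ and in $B\cup W$ to represent the two summands by controlled cycles. Apply it in $X$ to obtain the displayed equality with uniform control. Uniformity gives $\lambda$. ∎

## 6. Novikov's theorem

**Theorem B.** *Let $X$ be a closed oriented PL $4k$-manifold, and let $f:V\to X\times\mathbb R^m$ be an orientation-preserving homeomorphism of PL manifolds. If $g$ is properly homotopic to $f$ and transverse to $X\times0$, then*
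$$\operatorname{sign}g^{-1}(X\times0)=\operatorname{sign}X.$$
*Consequently, homeomorphisms of closed oriented PL manifolds preserve rational Pontrjagin classes.*

Let $E$ be a local system of finite-dimensional real vector spaces with a nondegenerate $(-1)^d$-symmetric form, on a closed oriented $2d$-manifold $Z$. Cup product gives a nondegenerate symmetric form on $H^d(Z;E)$. Denote its signature by $\operatorname{sign}(Z;E)$.

We use two facts from linear algebra. First, a symmetric space spanned by two isotropic subspaces $I_+,I_-$ has signature zero, because $(x,y)\mapsto(x,-y)$ negates the pulled-back form on $I_+\oplus I_-$. Second, if $H$ is nondegenerate and $I\subset H$, then
$$\operatorname{sign}H=\operatorname{sign}I+\operatorname{sign}I^\perp.$$
To see this, pass to $K^\perp/K$, where $K=I\cap I^\perp$.

The next lemma is Novikov's codimension-one argument [N1], with coefficients as in [G].

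**Lemma 6.** *Let an oriented topological $(2d+1)$-manifold $U$ be cut into two parts $U_\pm$ by a compact bicollared hypersurface $Z$, oriented as $\partial U_-$. Let $E$ be defined on $U$. Then $\operatorname{sign}(Z;E)$ depends only on $U$, $E$ and the class $[Z]\in H_{2d}(U)$. Also, twisted signature is a bordism invariant.*

*Proof.* Put $H=H^d(Z;E)$. Let $I_\pm\subset J_\pm\subset H$ be the images of $H_c^d(U_\pm;E)$ and $H^d(U_\pm;E)$. By Poincaré–Lefschetz duality,
$$J_\pm^\perp=\ker\bigl(H\to H_c^{d+1}(U_\pm,Z;E)\bigr)=I_\pm.$$
So $I_\pm$ is isotropic. For a compact manifold with boundary $Z$, the same calculation gives $I=J=J^\perp$, which proves bordism invariance.

By Mayer–Vietoris, the image of $H^d(U;E)$ in $H$ is $J_+\cap J_-=(I_++I_-)^\perp$. By the two facts above, it has the same signature as $H$. So $\operatorname{sign}(Z;E)$ is the signature of the finite-rank form $\langle x\cup y,[Z]\rangle$ on $H^d(U;E)$. ∎

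**Lemma 7.** *Some closed connected oriented surface $\Sigma$ carries an $SL_2(\mathbb R)$ local system $E$ with $\operatorname{sign}(\Sigma;E)\neq0$.*

*Proof.* Let $\rho$ be rotation through $2\pi/3$. Since $\rho^3=1$, a pair of pants $P$ carries a local system with monodromy group $\langle\rho\rangle$ and monodromy $\rho$ around each boundary circle. The group $SL_2(\mathbb R)$ is perfect, so $\rho^{-1}$ is a product of commutators. It is therefore the boundary monodromy of a local system on a compact oriented surface $S$ with one boundary circle. Glue three copies of $S$ to $P$ to obtain $(\Sigma,E)$.

Since $\rho-1$ is invertible, the three circles have no twisted cohomology. So $H^1(\Sigma;E)$ is the orthogonal sum of $H^1(P;E)$ and three copies of $H^1(S;E)$.

The groups $H^0(P;E)$ and $H^2(P;E)$ vanish, so $H^1(P;E)$ has dimension $-2\chi(P)=2$. Rotation through $\pi/2$ commutes with $\rho$, so it acts on this plane as an isometry with square $-1$. A nondegenerate symmetric plane with such an isometry is definite. Hence $\operatorname{sign}(\Sigma;E)\equiv\pm2\pmod3$. ∎

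Put $B=\Sigma^r$, and let $\mathbf E$ be the external tensor product of $r$ copies of $E$.

**Lemma 8.** *There is a number $s\ne0$ with the following property. If $\beta:Z\to B$ is a PL map from a closed oriented PL $(4k+2r)$-manifold, with generic fibre $Y$, then*
$$\operatorname{sign}(Z;\beta^*\mathbf E)=s\operatorname{sign}Y.$$

*Proof.* Both sides are bordism invariants of $\beta$. Give $\Sigma$ its standard cell structure and $B$ the product structure. The closure $\bar e$ of each cell is a closed oriented manifold, namely a product of points, circles and copies of $\Sigma$.

The oriented PL bordism group $\Omega_*(B^{(j)},B^{(j-1)})$ is a sum of copies of $\Omega_{*-j}$, one for each $j$-cell $e$. That summand is represented by the projections $Y_e\times\bar e\to B$. By descending induction on skeleta, $\beta$ is bordant to a sum of such projections. It suffices to check the formula on them.

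For the top cell, the Künneth formula gives the assertion with $s=\pm\operatorname{sign}(\Sigma;E)^r$. For any other cell, the generic fibre is empty and $\bar e$ has a point or a circle as a factor. The twisted cohomology of that factor is a sum of two graded isotropic subspaces: two lines in the symplectic plane for a point, and $H^0$ and $H^1$ for a circle. By Künneth, the middle cohomology of $Y_e\times\bar e$ is also a sum of two isotropic subspaces. So both sides vanish. ∎

**Proof of Theorem B.** Let $q$ be a proper map from an oriented PL $(4k+m)$-manifold to a connected oriented PL $m$-manifold. Let $\sigma(q)$ be the signature of a generic fibre of a proper PL approximation to $q$. By PL transversality, $\sigma(q)$ is a proper homotopy invariant and can be computed near any one fibre. We must show that $\sigma(q_0)=\operatorname{sign}X$, where $q_0=\mathrm{pr}\circ f:V\to\mathbb R^m$.

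After multiplying by $\mathbb R$ if necessary, we may assume that $m=2r+1$. There is an open PL embedding $\Sigma\times\mathbb R\subset\mathbb R^3$. Iterating it gives an open embedding $B\times\mathbb R\subset\mathbb R^{2r+1}$. Put $U=q_0^{-1}(B\times\mathbb R)$, which $f$ identifies with $X\times B\times\mathbb R$.

Choose a proper PL map $(\beta,\tau):U\to B\times\mathbb R$ that is properly homotopic to $q_0|U=(\beta_0,\tau_0)$. Let $Z$ be a generic level set of $\tau$, and let $Z_0=\tau_0^{-1}(0)\cong X\times B$. Both are Poincaré dual to the pullback of the generator of $H_c^1(\mathbb R)$, so they are homologous in $U$. Also $\beta^*\mathbf E\cong\beta_0^*\mathbf E$. Lemmas 6 and 8 give
$$s\,\sigma(q_0)=\operatorname{sign}(Z;\beta^*\mathbf E)=\operatorname{sign}(Z_0;\beta_0^*\mathbf E)=s\operatorname{sign}X.$$
Since $s\ne0$, the first assertion follows.

For the second, let $h:M\to N$ be a homeomorphism of closed oriented PL $n$-manifolds. Pontrjagin classes do not depend on orientation, so we may assume that $h$ preserves it. After multiplying by a sphere, we may assume that $n\ge8k+2$. Thom's class $\ell_k(N)\in H^{4k}(N;\mathbb Q)$ is then characterized by
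$$\langle\ell_k(N)\cup q^*u,[N]\rangle=\sigma(q)$$
for all maps $q:N\to S^{n-4k}$, where $u$ is the orientation class of the sphere [MS, §20].

Over a small generic open cell, a PL map $q$ is a projection $X\times\mathbb R^{n-4k}\to\mathbb R^{n-4k}$. Applying the first assertion to $h$ over this product gives $\sigma(qh)=\sigma(q)$. Hence $h^*\ell_k(N)=\ell_k(M)$. The rational Pontrjagin classes are polynomials in the classes $\ell_k$, so they are preserved too. ∎
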